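\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathbb{A}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Res}{\mathrm{Res}}
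\newcommand{\Ver}{\mathrm{Ver}}
\newcommand{\eps}{\epsilon}
\newcommand{\ra}{\rightarrow}

\title[Potential automorphy with bounds]{On potential automorphy over fields of bounded degree and polynomial discriminant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{11F80 (primary), 11R39, 11G35 (secondary)}
\keywords{Galois representation, potential automorphy, Moret-Bailly's theorem, Dwork hypersurface}

\begin{document}

\begin{abstract}
Barnet-Lamb proved that certain odd-dimensional Galois representations of a CM field become automorphic over a finite extension. Later work has reached all dimensions under much weaker hypotheses, but gives no bound for the extension. We show that its degree can be bounded independently of the ramification and the Hodge--Tate numbers of the representation, that its discriminant can be taken polynomial in the product of the ramified primes, and that any fixed finite set of primes can be made to split in it. This holds for polarized potentially diagonalizable representations, and for ordinary representations with no self-duality. The new tool is an effective form of Moret-Bailly's theorem which is uniform over the twists of a curve.
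\end{abstract}
\maketitle

\section{Introduction}

In \cite{BL09}, Barnet-Lamb shows that certain conjugate self-dual Galois representations of odd dimension over a CM field $F$ become automorphic over a CM extension $F'$, unramified at a given finite set of primes. The hypotheses have since been weakened a great deal, above all in \cite{BLGGT} and \cite{Qian}, but these theorems say nothing about the size of $F'$. The purpose of this paper is to bound it.

CM fields will be imaginary. We write $G_F$ for the absolute Galois group of $F$, $D_F$ for its absolute discriminant, $\eps$ for the cyclotomic character, and $\bar r$ for the semisimplified reduction of $r:G_F\ra\GL_n(\Qbar_l)$. We call $r$ \emph{automorphic} if $r\cong r_{l,\iota}(\pi)$ for a regular algebraic cuspidal representation $\pi$ of $\GL_n(\A_F)$. We call $r$ \emph{polarized with multiplier $\mu$} if $\mu$ is a character of $G_{F^+}$ taking the value $-1$ at all complex conjugations, and if for one (equivalently, every) complex conjugation $c$ there is a perfect symmetric pairing with
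$$\langle r(\sigma)x,r(c\sigma c)y\rangle=\mu(\sigma)\langle x,y\rangle\qquad(\sigma\in G_F).$$
The same definition applies over finite fields of odd characteristic. Finally, $\Delta$ denotes the product of the rational primes which ramify in $\overline{F}^{\ker\bar r}(\zeta_l)$.

Our first result concerns polarized representations.

\begin{theorem}\label{thm1}
Fix integers $n\geq2$ and $m$, a prime $l\geq2(n+1)$, a finite field $k\subset\overline{\F}_l$ and a finite set $S$ of rational primes. There are integers $d\geq5$ and $A\geq1$, depending only on $(n,m,k,S)$, for which the following holds.

Let $F$ be a CM field of degree $m$ with $\zeta_l\notin F$, and let
$$r:G_F\ra\GL_n(\Qbar_l)$$
be a continuous representation such that:
\begin{enumerate}
\item $r$ is unramified almost everywhere, and $\bar r$ can be defined over $k$;
\item $r$ is polarized, with multiplier $\mu$;
\item at each place above $l$, $r$ is potentially diagonalizable in the sense of \cite[\S1.4]{BLGGT}, with distinct Hodge--Tate numbers at each embedding;
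\item $\bar r|_{G_{F(\zeta_l)}}$ is absolutely irreducible.
\end{enumerate}
Then for every $X\geq\Delta^A$ there are at least $X^{1/A}$ pairwise linearly disjoint totally real Galois extensions $K/\Q$ such that:
\begin{enumerate}
\item[(a)] $\Gal(K/\Q)$ is the symmetric group $\mathfrak S_d$, and $D_K\leq X$;
\item[(b)] every prime of $S$ splits completely in $K$, and $K$ is linearly disjoint from $\overline F^{\ker\bar r}$ over $\Q$;
\item[(c)] $r|_{G_{FK}}$ is automorphic.
\end{enumerate}
The fields $K$ depend on $(r,\mu)$ only through $(\bar r,\bar\mu)$.
\end{theorem}

In particular, $r$ becomes automorphic over $FK$ for some $K$ of degree $d!$ with $D_K\leq\Delta^A$. Our second result dispenses with self-duality.

\begin{theorem}\label{thm2}
Fix integers $n\geq 2$ and $m$, a prime $l>n$, a finite field $k\subset\overline{\F}_l$ and a finite set $S$ of rational primes. There are integers $d\geq5$ and $A\geq1$, depending only on $(n,m,k,S)$, for which the following holds.

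Let $F$ be a CM field of degree $m$, and let $r:G_F\ra\GL_n(\Qbar_l)$ be a continuous representation such that:
\begin{enumerate}
\item $r$ is unramified almost everywhere, and $\bar r$ can be defined over $k$;
\item at each place above $l$, $r$ is potentially semistable and ordinary with regular Hodge--Tate numbers;
\item $\bar r$ is absolutely irreducible and decomposed generic, and $\bar r(G_{F(\zeta_l)})$ is enormous, in the sense of \cite{ACC};
\item $\bar r(\sigma)$ is scalar for some $\sigma\in G_F-G_{F(\zeta_l)}$.
\end{enumerate}
Then the conclusion of Theorem \ref{thm1} holds, with fields $K$ that depend on $r$ only through $\bar r$.
\end{theorem}

The fields $F'=FK$ have all the properties asked for in \cite{BL09}. If $F/F_0$ is Galois, so is $F'/F_0$. If $S$ contains $l$ and the primes below a given finite set $\mathcal L$, then the primes of $F$ in $\mathcal L$ or above $l$ split completely in $F'$. Suppose next that $F^{\mathrm{av}}\supset F$ is Galois over $\Q$, of degree $e$. It has fewer than $e$ quadratic subfields, so $X=(e\Delta)^A$ yields an $F'$ linearly disjoint from $F^{\mathrm{av}}$ over $F$. The representations of \cite{BL09} are Fontaine--Laffaille, hence potentially diagonalizable, and have big image, so Theorem \ref{thm1} applies to them once the constant $C(n,N)$ there is taken to be at least $2n+2$. (The assertion there about a Steinberg place follows from local-global compatibility.)

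The existence of some field of automorphy is due to Barnet-Lamb, Gee, Geraghty and Taylor \cite[Theorem 4.5.1]{BLGGT} in the setting of Theorem \ref{thm1}, and to Qian \cite[Theorem 1.4]{Qian} in that of Theorem \ref{thm2}. More recent work has concentrated on the hypotheses: see \cite{BLL} for potential diagonalizability when $n=3$, and \cite{Tho} for residually reducible representations when $n=2$. For $n=2$, Snowden \cite{Sno} showed how to make given primes split, and Alp\"oge \cite{Alp} used the fact that a field of modularity can be computed. We know of no earlier bound for the degree which is independent of the ramification, nor of a polynomial bound for the discriminant.

Such bounds make the finiteness conjectures of Fontaine and Mazur \cite{FM} quantitative for the representations of Theorem \ref{thm1}. By the \emph{conductor} of $r$ we mean the norm of the ideal formed from the conductors of its Weil--Deligne representations at all finite places, including those above $l$. The following is proved in Appendix \ref{app}.

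\begin{corollary}\label{cor}
Fix $n$, $m$ and $k$ as in Theorem \ref{thm1}. There is a constant $A'$ with the following property. For $Q\geq2$, consider the pairs $(F,r)$ satisfying the hypotheses of that theorem for which $D_F$, the conductor of $r$ and the absolute values of its Hodge--Tate numbers are all at most $Q$. Up to isomorphism there are at most $Q^{A'}$ such pairs. For each of them, the traces of Frobenius at the unramified places not above $l$ generate a number field of degree at most $Q^{A'}$.
\end{corollary}

One expects that $r$ is automorphic over $F$ itself. We do not prove this. Our constants $d$ and $A$ depend on $k$, and we have not made them explicit.

\medskip
Here is an outline of the method. As in \cite{Tay} and \cite{HSBT}, one looks for a member of the Dwork family whose mod $l$ cohomology is $\bar r$, and whose mod $l'$ cohomology is known to be automorphic. Following \cite{BL09}, we take for the latter a symmetric power of an elliptic curve. The members in question are the points of a curve, and the theorem of Moret-Bailly \cite{MB} supplies a point over a suitable field. The curve depends on $\bar r$, and it is here that control of the field is lost.

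Our observation is that the auxiliary choices can be confined to a finite list, after which all the curves that arise are twists of finitely many fixed curves by finite groups. There are infinitely many twists over $\Q$, but only finitely many over each completion. If we cut out zero-cycles by linear systems which are equivariant for the finite group, the degree needed in Moret-Bailly's argument is decided by local data alone, and so is bounded. The parameter space of these zero-cycles is a twist of a fixed vector space, and contains a lattice spanned by vectors of length polynomial in $\Delta$. Together with a quantitative Hilbert irreducibility theorem, this bounds the discriminant.

\medskip
Section \ref{sec-mb} contains this geometric argument, which does not involve automorphic forms. In section \ref{sec-dwork} we construct the curves to which it is applied, and in section \ref{sec-review} we recall the automorphy theorems we need. The main theorems are proved in section \ref{sec-proof}.

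\section{Extending the theorem of Moret-Bailly}\label{sec-mb}

We fix embeddings $\Qbar\ra\Qbar_v$ for all places $v$ of $\Q$. We shall often use Hensel's bound for the different in the following form: a number field of degree at most $B$, all of whose ramified primes divide an integer $\Delta\geq2$, has discriminant at most $\Delta^{O_B(1)}$. We also need the following result.

\begin{theorem}[Cohen; Theorem 2.1 of \cite{Coh}]\label{cohen}
Given $e$ and $D$, there is a constant $\beta$ with the following property. Let $f\in\Z[u_1,\dots,u_e,z]$ be nonzero, of total degree at most $D$, with coefficients of absolute value at most $B$, where $B\geq8$. Let $R\geq B^\beta$. Then there are at most $B^\beta R^{e-1/2}\log R$ points $u\in\Z^e\cap[-R,R]^e$ for which the Galois group of $f(u,z)$ over $\Q$ differs from that of $f$ over $\Q(u_1,\dots,u_e)$.
\end{theorem}

The next lemma is the local step of Moret-Bailly's argument; over $\R$, compare also \cite{Sche}. We include a proof because we need the divisor to lie in a power of a given line bundle.

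\begin{lemma}\label{local}
Let $Y$ be a smooth projective geometrically connected variety of dimension $h\geq1$ over $\Q_v$, let $\cA$ be a very ample line bundle on $Y$, and let $U\subset Y(\Q_v)$ be nonempty and open. There is an integer $b_0\geq1$ such that, for every positive multiple $b$ of $b_0$, there are sections $s_1,\dots,s_{h-1}$ of $\cA$ and $s$ of $\cA^b$ whose common zero scheme is finite and reduced and consists of points of $U$.
\end{lemma}

\begin{proof}
The tuples $(s_1,\dots,s_{h-1})$ which vanish transversally at some point of $U$ form a nonempty open set, by the implicit function theorem. This set is Zariski dense. By Bertini's theorem it therefore contains a tuple which cuts out a smooth geometrically connected curve $Z$, of genus $g$ say. The set $U\cap Z(\Q_v)$ is nonempty and open in $Z(\Q_v)$, hence infinite. Since $Z$ has a rational point, $\Pic(Z)$ is the group of $\Q_v$-points of the Picard scheme.

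Let $\Sigma\subset\Pic(Z)$ be the set of classes of degree greater than $2g$ which contain a sum of distinct points of $U$. For $e>2g$ the map $Z^e\ra\Pic^e$ is smooth at tuples of distinct points, so $\Sigma$ is open. A sum of $e>2g$ distinct points of $U$ lies in a base point free linear system, so it can be moved slightly within that system to miss any given finite set. Hence $\Sigma$ is closed under addition.

Let $\alpha$ be the class of $\cA|_Z$. Choose $a\geq1$ and $y\in\Sigma$ with $\deg y=a\deg\alpha$. The class $w=y-a\alpha$ lies in the compact group $\Pic^0(Z)$, so for some $j\geq2$ the class $jw$ is so close to $0$ that $y-jw\in\Sigma$. Then
$$ja\alpha=(j-1)y+(y-jw)\in\Sigma,$$
and all positive multiples of $ja\alpha$ lie in $\Sigma$ too. Take for $b_0$ a multiple of $ja$ so large that $H^0(Y,\cA^b)\ra H^0(Z,\cA^b)$ is surjective for all $b\geq b_0$.
\end{proof}

Now fix the following data:
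\begin{itemize}
\item a smooth affine curve $W$ over $\Q$, not necessarily connected, with an action of a finite group $\Gamma$ and a $\Gamma$-invariant regular function $t$;
\item an integer $h\geq1$ and a finite set $S$ of rational primes;
\item for each $p\in S$, an open subset $\Omega_p\subset\Qbar_p$ stable under $G_{\Q_p}$.
\end{itemize}
If $H$ is a number field and $\rho:G_H\ra\Gamma$ is a continuous homomorphism, we write $W_\rho$ for the corresponding twist of $W$ over $H$. Thus $\sigma\in G_H$ acts on $W_\rho(\Qbar)=W(\Qbar)$ by $\rho(\sigma)\circ\sigma$, and $t$ is a function on $W_\rho$.

\begin{proposition}\label{mb}
There is an integer $d_0\geq1$, and for each positive multiple $d$ of $d_0$ a constant $A$, depending only on $d$ and the data above, with the following property.

Let $H$ be a number field of degree $h$, let $\rho:G_H\ra\Gamma$ be a continuous homomorphism, and let $\Delta\geq2$ be an integer divisible by every rational prime which ramifies in $\overline H^{\ker\rho}$. Let $C$ be a connected component of $W_\rho$ such that:
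\begin{enumerate}
\item $C$ is geometrically connected over $H$;
\item $C(H_v)\neq\emptyset$ for every real place $v$;
\item for every $p\in S$ and $v|p$, some point of $C(H_v)$ has $t\in\Omega_p$.
\end{enumerate}
Then for every $X\geq\Delta^A$ there are at least $X^{1/A}$ pairwise linearly disjoint totally real Galois extensions $K/\Q$ such that:
\begin{enumerate}
\item[(a)] $\Gal(K/\Q)\cong\mathfrak S_d$, $D_K\leq X$, and every prime of $S$ splits completely in $K$;
\item[(b)] there is a point $P\in C(H\otimes K)$ such that, for $p\in S$, every homomorphism $H\otimes K\ra\Qbar_p$ sends $t(P)$ into $\Omega_p$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: finitely many local types.} Let $\overline W$ be the smooth compactification of $W$. The group $G=\Gamma\wr\mathfrak S_h$ acts on $\cY=\overline W^h$. Fix a very ample $G$-linearized line bundle $\cA$ on $\cY$, for instance the tensor product of the translates of any very ample bundle.

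A choice of coset representatives for $G_H$ in $G_\Q$ turns $\rho$ into a homomorphism $\phi:G_\Q\ra G$, and $\Res_{H/\Q}\overline W_\rho$ is the twist $\cY_\phi$. The field $L$ cut out by $\phi$ lies in the Galois closure of $\overline H^{\ker\rho}$, so its ramified primes divide $\Delta$. The bundle $\cA$ descends to $\cY_\phi$. By (1), $Y=\Res_{H/\Q}\overline C$ is a geometrically connected component of $\cY_\phi$. Let $Y_0$ be the corresponding component of $\cY_{\Qbar}$.

For $v\in S\cup\{\infty\}$, let $U_v\subset Y(\Q_v)$ consist of the points whose $h$ coordinates lie in $W(\Qbar_v)$ and, if $v$ is finite, have $t\in\Omega_v$. These sets are open, and they are nonempty by (2) and (3). Define the \emph{type} of $(H,\rho,C)$ to be
$$\bigl(Y_0,\ (\phi|_{G_{\Q_v}})_{v\in S\cup\{\infty\}}\bigr).$$
As $\Q_v$ has only finitely many extensions of a given degree, there are only finitely many types. The triple $(Y_{\Q_v},\cA,U_v)$ is determined by the type. Let $d_0$ be a common multiple of the integers $b_0\deg_{\cA}Y_0$ given by Lemma \ref{local}, for all types and all $v\in S\cup\{\infty\}$.

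From now on we fix a multiple $d$ of $d_0$ and a type, and put $b=d/\deg_{\cA}Y_0$. Implied constants may depend on these and on the fixed data, but not otherwise on $(H,\rho,C)$.

\smallskip\emph{Step 2: a fixed polynomial.} Consider the $\Q[G]$-module
$$V=H^0(\cY,\cA)^{h+1}\oplus H^0(\cY,\cA^b),$$
whose points we write as $x=(s_1,\dots,s_{h-1},a_0,a_1,s)$. Let $Z_x\subset Y_0$ be the common zero scheme of $s_1,\dots,s_{h-1},s$. Let $V^\circ\subset V_{\Qbar}$ be the dense Zariski open set where $Z_x$ is finite and reduced, $a_0$ has no zero on $Z_x$, and $a_1/a_0$ is injective on $Z_x$. Over $V^\circ$ the schemes $Z_x$ form a finite \'etale cover of degree $d$. Its monodromy group is $\mathfrak S_d$. Indeed, this is already so when general $s_1,\dots,s_{h-1}$ are held fixed, since the hyperplane sections of an irreducible projective curve in characteristic zero have full symmetric monodromy \cite[Chapter III, \S1]{ACGH}.

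The polynomial $\prod_{y\in Z_x}(z-(a_1/a_0)(y))$ has coefficients which are regular on $V^\circ$. Multiplying by their least common denominator, which does not vanish on $V^\circ$, gives an irreducible polynomial $\Phi(x,z)\in\Qbar[V][z]$. We scale it to have algebraic integer coefficients. It depends only on the type.

Let $V_\phi=(V\otimes L)^{\Gal(L/\Q)}$, where $\sigma$ acts by $\phi(\sigma)\otimes\sigma$. This is a second $\Q$-structure on $V_{\Qbar}$, namely the one given by sections over $\cY_\phi$. Since $Y$ is defined over $\Q$, both $V^\circ$ and the hypersurface $\Phi=0$ are defined over $\Q$ for this structure. For $x\in V_\phi\cap V^\circ$, the function $a_1/a_0$ identifies the $\Q$-subscheme $Z_x$ of $Y$ with the scheme of roots of $\Phi(x,z)$.

\smallskip\emph{Step 3: short vectors.} Fix a $G$-stable lattice $V_\Z\subset V$ and a $G$-invariant hermitian norm on $V\otimes\C$, and put $\Lambda=V_\phi\cap(V_\Z\otimes\mathcal O_L)$. We have $[L:\Q]\leq\#G$, so $D_L\leq\Delta^{O(1)}$. A nonzero algebraic integer has a conjugate of absolute value at least $1$. Minkowski's second theorem therefore gives a $\Q$-basis of $L$ consisting of integers $\omega_j$, all of whose conjugates have absolute value at most $\Delta^{O(1)}$. As $x_i$ runs through a fixed basis of $V_\Z$, the vectors
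$$\sum_{\sigma\in\Gal(L/\Q)}\phi(\sigma)x_i\otimes\sigma\omega_j$$
lie in $\Lambda$ and span $V_\phi$. So every point of $V_\phi\otimes\R$ is within distance $\Delta^{O(1)}$ of $\Lambda$.

For $v\in S\cup\{\infty\}$, let $\cU_v$ be the set of $x\in V_\phi\otimes\Q_v$ which lie in $V^\circ$ and for which $Z_x$ consists of points of $U_v$. It is open and stable under nonzero scalars. It is nonempty by Lemma \ref{local}, as we may choose $a_0$ and $a_1$ generically.

For $p\in S$, both $\cU_p$ and
$$\Lambda\otimes\Z_p=(V_\Z\otimes\overline\Z_p)^{G_{\Q_p}}$$
depend only on the type. By the Chinese remainder theorem there are thus an integer $M=O(1)$ and a coset $x_0+M\Lambda\subset\Lambda$ contained in $\cU_p$ for all $p\in S$. Likewise the normed space $V_\phi\otimes\R$ and the set $\cU_\infty$ depend only on the type. So we may fix, in terms of the type, an open convex cone contained in $\cU_\infty$ and a basis $y_1,\dots,y_e$ of $V_\phi\otimes\R$ lying in this cone.

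Let $B$ be a large constant. For $1\leq i\leq e$ let $f_i$ be a point of $M\Lambda$ nearest to $\Delta^By_i$, and let $f_0$ be a point of $x_0+M\Lambda$ nearest to $\Delta^By_1$. If $B=O(1)$ is large enough, all the $f_i$ lie in the cone and $f_1,\dots,f_e$ form a basis of $V_\phi$. They have norm at most $\Delta^{O(1)}$. For all positive integers $u_1,\dots,u_e$ we now have
\begin{equation}\label{eq-local}
x(u):=f_0+\sum_{i=1}^e u_if_i\in\cU_v\qquad\text{for all }v\in S\cup\{\infty\}.
\end{equation}

\smallskip\emph{Step 4: specialization.} The coordinates of $f_i$ in a basis of $V_\Z$ are algebraic integers. Since $(1\otimes\sigma)f_i=\phi(\sigma)^{-1}f_i$ and the norm is $G$-invariant, all their conjugates are bounded by $\Delta^{O(1)}$. The same is then true of the coefficients of $\Phi(x(u),z)$, viewed as a polynomial in $u$ and $z$. By Step 2 this polynomial equals $\gamma\Psi(u,z)$, where $\Psi\in\Z[u,z]$ is primitive and $\gamma$ is a scalar, necessarily a nonzero algebraic integer. Taking a conjugate of $\gamma$ of absolute value at least $1$, we see that the coefficients of $\Psi$ are bounded by $\Delta^{O(1)}$. Its total degree is $O(1)$.

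The Galois group of $\Psi$ over $\Qbar(u)$ is $\mathfrak S_d$, so that of $\Psi(u,z)\Psi(u',z)$ over $\Q(u,u')$ is $\mathfrak S_d\times\mathfrak S_d$. Let $R$ be an integer exceeding a sufficiently large fixed power of $\Delta$. Call a pair $u,u'\in\{1,\dots,R\}^e$ \emph{bad} if the specialized product has a smaller Galois group. By Theorem \ref{cohen}, the proportion of bad pairs is at most $R^{-1/3}$. If we choose $\lceil R^{1/7}\rceil$ points $u$ independently at random, the expected number of bad pairs among them is at most $R^{2/7-1/3}<1$. So some choice contains no bad pair.

The splitting fields $K$ of the corresponding polynomials $\Psi(u,z)$ have Galois group $\mathfrak S_d$ and are pairwise linearly disjoint. The primes which ramify in $K$ divide the product of the leading coefficient and the discriminant of $\Psi(u,z)$, so $D_K\leq R^{O(1)}$. By \eqref{eq-local}, $K$ is totally real and split at $S$, and any point of $Z_{x(u)}(K)\subset Y(K)$ is a point $P$ as in (b). We finish by taking $R$ to be the integer part of a sufficiently small fixed power of $X$.
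\end{proof}

\begin{remark}
A power of $\Delta$ cannot be avoided in Proposition \ref{mb}. Suppose that $H=\Q$ and that $\Gamma$ acts freely on $\overline W$. If $W_\rho(K)\neq\emptyset$, the Chevalley--Weil theorem shows that $\rho|_{G_K}$ is unramified outside a fixed finite set of primes. Outside that set, $K$ must therefore ramify wherever $\rho$ does.
\end{remark}

\section{Twisting the Dwork family}\label{sec-dwork}

Let $n\geq2$, and let $N>100n+100$ be odd and prime to $n$. Over $T=\A^1_\Q-\mu_N$ we have the smooth family of hypersurfaces
$$X_1^N+\dots+X_N^N=NtX_1\cdots X_N.$$
The group $\{\xi\in\mu_N^N:\prod\xi_i=1\}/\mu_N$ acts on its fibres. Let $\psi$ be the character of this group chosen in \cite[\S3]{Qian}. For a prime $\lambda\nmid2N$ of $\Q(\zeta_N)$, with residue field $k(\lambda)$, let $\cV_\lambda$ be the $\psi$-eigenspace in the relative cohomology of degree $N-2$ with coefficients in $\Z[\zeta_N]_\lambda$. It is a lisse sheaf on $T_{\Q(\zeta_N)}$, and we write $\cV[\lambda]$ for its reduction. We call $\lambda$ \emph{good} if, modulo $N$, no power of its residue characteristic equals $-1$.

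We use the following facts from \cite[\S3]{Qian}, which adapts \cite[\S\S4--5]{BLGHT}. In them, $\lambda$ has residue characteristic $p$, $H$ is a CM field containing $\zeta_N$, and $t\in T(H)$.

\begin{proposition}[Qian]\label{dwork}\
\begin{enumerate}
\item $\cV_\lambda$ is locally free of rank $n$. The characteristic polynomials of almost all Frobenius elements on $\cV_{\lambda,t}$ lie in $\Q(\zeta_N)[X]$ and do not depend on $\lambda$. The representation $\cV_{\lambda,t}$ is de Rham above $p$, and its Hodge--Tate numbers at each embedding are $n$ consecutive integers.
\item The local monodromy of $\cV_\lambda[1/p]$ at $\infty$ is unipotent, with a single Jordan block.
\item If $\lambda$ is good, the geometric monodromy group of $\cV[\lambda]$ is $\SL_n(k(\lambda))$.
\item If $p\equiv1\bmod N$, $v|p$ and $v(t)>0$, then $\cV_{\lambda,t}$ is crystalline and ordinary at $v$.
\item If $v\nmid2Np$ and $v(t)<0$, then the monodromy operator of $\cV_{\lambda,t}$ at $v$ has rank $n-1$.
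\end{enumerate}
\end{proposition}

As in \cite{BL08} and \cite{BL09}, we use Poincar\'e duality to descend the moduli problem to $H^+$ in the polarized case. We work with projective representations, so that no auxiliary character depending on $\bar r$ has to be chosen.

Recall from \cite[\S2.1]{CHT} the group $\cG_n=(\GL_n\times\GL_1)\rtimes\{1,\jmath\}$. By Lemma 2.1.1 there, a polarized representation of $G_H$ extends to a homomorphism $G_{H^+}\ra\cG_n$. An involution $(J,a)\jmath$ has multiplier $-1$ exactly when the matrix $J$ is symmetric, and the associated pairing has matrix $J^{-1}$. For a finite field $\kappa$ of odd characteristic, $\cG_n(\kappa)$ has the quotient
$$\cP(\kappa)=\PGL_n(\kappa)\rtimes\{1,\jmath\},\qquad \jmath g\jmath^{-1}={}^tg^{-1}.$$
In this group $g(J\jmath)g^{-1}=(gJ\,{}^tg)\jmath$. The image $\PSL_n(\kappa)$ of $\SL_n(\kappa)$ is normal, and we write
$$\delta:\cP(\kappa)\ra\cP(\kappa)/\PSL_n(\kappa)=(\kappa^\times/\kappa^{\times n})\rtimes\{1,\jmath\}$$
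for the quotient map. Below, $\Ver$ denotes the transfer from the Galois group of a totally real field to that of a quadratic CM extension.

\begin{proposition}\label{curve}
Let $\lambda_1,\lambda_2$ be good primes of different residue characteristics. There are a smooth affine curve $W/\Q$, a finite group $\Gamma$ acting on it and a $\Gamma$-invariant map $t:W\ra T$, depending only on $(n,N,\lambda_1,\lambda_2)$, with the following property.

Let $H$ be a CM field containing $\zeta_N$. For $i=1,2$, let $\bar\rho_i:G_H\ra\GL_n(k(\lambda_i))$ be a representation such that $\bar\eps^{\,n(n-1)/2}\det\bar\rho_i$ takes values in $k(\lambda_i)^{\times n}$. Consider two cases.
\begin{description}
\item[Case X] Each $\bar\rho_i$ is polarized over $k(\lambda_i)$, with multiplier $\bar\mu_i$. If $n$ is even, the pairing attached to some complex conjugation is split, that is, it has an isotropic subspace of dimension $n/2$. We put $H^*=H^+$.
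\item[Case Y] There is no further assumption. We put $H^*=H$.
\end{description}
Then there are a homomorphism $\rho:G_{H^*}\ra\Gamma$, trivial on $\ker\bar\rho_1\cap\ker\bar\rho_2$, and a geometrically connected component $C$ of $W_\rho$, such that:
\begin{enumerate}
\item $C$ is a finite \'etale cover of $T_{H^*}$ of degree at most $\#\Gamma$, and has points over every real completion of $H^*$;
\item if $K$ is totally real and $P\in C(H^*K)$, there are characters $\bar\chi_i$ of $G_{HK}$ with $\cV[\lambda_i]_{t(P)}\cong\bar\rho_i|_{G_{HK}}\otimes\bar\chi_i$. In case {\bf X} we also have $\bar\eps^{\,2-N}=\bar\mu_i\cdot(\bar\chi_i\circ\Ver)$ on $G_{H^+K}$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{The curve $W$.} Put $\Pi=\pi_1(T_{\Q(\zeta_N)})$ and $\Pi^+=\pi_1(T_{\Q(\zeta_N)^+})$, and let $\lambda$ be one of the $\lambda_i$. As $N$ is odd, the cup product in degree $N-2$ is alternating. It has multiplier $\eps^{2-N}$, and pairs the $\psi$-eigenspace perfectly with the $\psi^{-1}$-eigenspace. Any $\gamma\in\Pi^+-\Pi$ interchanges these eigenspaces. The pairing $\langle x,y\rangle=x\cup\gamma^{-1}y$ on $\cV_\lambda$ therefore satisfies
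$$\langle\sigma x,\gamma\sigma\gamma^{-1}y\rangle=\eps^{2-N}(\sigma)\langle x,y\rangle,\qquad
\langle x,\gamma^2y\rangle=-\eps^{2-N}(\gamma)\langle y,x\rangle$$
for $\sigma\in\Pi$. By \cite[Lemma 2.1.1]{CHT}, $\cV_\lambda$ extends to a homomorphism from $\Pi^+$ to $\cG_n$ with multiplier $\eps^{2-N}$. This multiplier is $-1$ at complex conjugations. Reducing and projecting, we obtain
$$\theta=(\theta_1,\theta_2):\Pi^+\ra\Gamma:=\cP(k(\lambda_1))\times\cP(k(\lambda_2)).$$
Let $W$ be the $\Gamma$-torsor over $T_{\Q(\zeta_N)^+}$ defined by $\theta$, regarded as a curve over $\Q$.

The fields $k(\lambda_i)$ have different characteristics and more than $N$ elements, so the groups $\PSL_n(k(\lambda_i))$ are simple and not isomorphic. By Proposition \ref{dwork}(3) and Goursat's lemma, $\theta$ maps the geometric fundamental group onto their product, which we call $\Gamma_0$. In particular $\delta\theta_i$ factors through $G_{\Q(\zeta_N)^+}$.

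\smallskip\emph{A computation at infinity.} By Proposition \ref{dwork}(2), the inertia group at $\infty$ stabilizes a unique complete flag of saturated submodules of $\cV_\lambda$. The decomposition group at $\infty$ in $\Pi$ preserves this flag. The logarithm of the monodromy shows that it acts on the graded pieces by $\eta,\eta\eps^{-1},\dots,\eta\eps^{1-n}$, for a character $\eta$ with values in $\Z[\zeta_N]_\lambda^\times$. As the decomposition group surjects onto $G_{\Q(\zeta_N)}$, the character $\bar\eps^{\,n(n-1)/2}\det\cV[\lambda]$ takes values in $k(\lambda)^{\times n}$.

A complex conjugation $c\in G_{H^+}$ lifts to an involution $\tilde c$ in the decomposition group at $\infty$ in $\Pi^+$, by acting on the coefficients of Puiseux series in $1/t$. This involution normalizes inertia, so it carries our flag to the unique inertia-stable flag in the $\psi^{-1}$-eigenspace. The latter is the annihilator of our flag. Hence, when $n$ is even, the middle step of the flag is isotropic for the symmetric pairing attached to $\tilde c$, and this pairing is split modulo $\lambda$.

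\smallskip\emph{The component $C$.} Let $\rho_i:G_{H^*}\ra\cP(k(\lambda_i))$ be the homomorphism deduced from $\bar\rho_i$, together with its polarization in case {\bf X}. By the hypothesis on determinants, $\delta\rho_i=\delta\theta_i$ on $G_H$.

In case {\bf X}, choose a complex conjugation $c$, for which the pairing on $\bar\rho_i$ is split if $n$ is even. Then $\rho_i(c)=J\jmath$ and $\theta_i(\tilde c)=J'\jmath$, with $J$ and $J'$ symmetric. Over a finite field of odd characteristic, two nondegenerate symmetric forms of the same odd dimension are equivalent up to a scalar, and two split forms of the same even dimension are equivalent. After conjugating $\rho_i$ by an element of $\PGL_n(k(\lambda_i))$, which does not alter $\delta\rho_i|_{G_H}$, we may therefore assume that $\rho_i(c)=\theta_i(\tilde c)$. In both cases we now have
\begin{equation}\label{eq-delta}
\delta\rho_i=\delta\theta_i\quad\text{on }G_{H^*}.
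\end{equation}

Put $\rho=(\rho_1,\rho_2)$. The inclusion $\Q(\zeta_N)^+\subset H^*$ picks out an open and closed subscheme of $W_\rho$. It is the cover of $T_{H^*}$ attached to the set $\Gamma$, on which $\sigma\in\pi_1(T_{H^*})$ acts by $g\mapsto\theta(\sigma)g\rho(\sigma)^{-1}$. By \eqref{eq-delta} the subset $\Gamma_0$ is stable, and the geometric fundamental group is transitive on it. Let $C$ be the corresponding geometrically connected component.

\smallskip\emph{Real points.} These only concern case {\bf X}. Lift an arbitrary complex conjugation $c\in G_{H^+}$ to $\pi_1(T_{H^+})$ using the point $0\in T(H^+)$. Again $\rho_i(c)=J\jmath$ and $\theta_i(c)=J'\jmath$ with $J,J'$ symmetric. By \eqref{eq-delta} we may scale $J$ so that $\det J=\det J'$. Then $J'=g_iJ\,{}^tg_i$ for some $g_i$ of determinant $\pm1$, and composing with a reflection if necessary we may take $\det g_i=1$. The element $(g_1,g_2)\in\Gamma_0$ is fixed by $c$, and gives a real point of $C$. This proves (1).

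\smallskip\emph{Rational points.} A point $P\in C(H^*K)$ gives an element of $\Gamma_0$ which conjugates $\rho|_{G_{H^*K}}$ into the specialization of $\theta$ at $t(P)$. On $G_{HK}$ this says that $\cV[\lambda_i]_{t(P)}$ is a twist $\bar\rho_i\otimes\bar\chi_i$. In case {\bf X} it also says that the two pairings attached to a complex conjugation $c$ are proportional, whence $\bar\eps^{\,2-N}=\bar\mu_i\bar\chi_i\bar\chi_i^c$ on $G_{HK}$. Both $\bar\eps^{\,2-N}$ and $\bar\mu_i\cdot(\bar\chi_i\circ\Ver)$ take the value $-1$ at $c$, and (2) follows.
\end{proof}

\section{Review of the automorphy theorems we need}\label{sec-review}

We say that $r$ (or $\bar r$) is \emph{ordinarily automorphic} if it arises from a regular algebraic cuspidal $\pi$ which is $\iota$-ordinary. When we say this of a pair $(r,\mu)$ (or $(\bar r,\bar\mu)$), we require $\pi$ to be polarized, with the corresponding multiplier; see \cite[\S2.1]{BLGGT}. We use one lifting theorem for each of our main results.

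\begin{theorem}[Theorem 4.2.1 of \cite{BLGGT}]\label{liftX}
Let $F$ be a CM field and $l\geq2(n+1)$ a prime with $\zeta_l\notin F$. Let $r:G_F\ra\GL_n(\Qbar_l)$ be unramified almost everywhere and satisfy conditions (2)--(4) of Theorem \ref{thm1}. If $(\bar r,\bar\mu)$ is ordinarily automorphic, then $(r,\mu)$ is automorphic.
\end{theorem}

\begin{theorem}[Theorem 6.1.2 of \cite{ACC}]\label{liftY}
Let $F$ be a CM field and $l>n$ a prime. Let $r:G_F\ra\GL_n(\Qbar_l)$ be unramified almost everywhere and satisfy conditions (2)--(4) of Theorem \ref{thm2}. If $\bar r$ is ordinarily automorphic, then $r$ is automorphic.
\end{theorem}

Recall that $\bar r$ is \emph{decomposed generic} if some prime $p\neq l$ splits completely in $F$ and has the following property: at each $v|p$, $\bar r$ is unramified and its Frobenius eigenvalues satisfy $\alpha_i/\alpha_j\neq p$ for $i\neq j$. This depends only on the Frobenius class of $p$ in the Galois closure of $\overline F^{\ker\bar r}(\zeta_l)$ over $\Q$. If there is one such $p$ there are thus infinitely many, and the condition is insensitive to twisting. Whether a subgroup is enormous depends only on its projective image, and $\Sym^{n-1}\SL_2(\F_l)$ is enormous for $l>2n+5$ \cite[\S\S6.2, 7.1]{ACC}.

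We also use these standard facts.
\begin{itemize}
\item Twisting by an algebraic character $\chi$ preserves automorphy and ordinary automorphy. In the polarized case it multiplies $\mu$ by $\chi\circ\Ver$ \cite[\S\S2.1--2.2]{BLGGT}.\hfill(R1)
\item If $H/F$ is a solvable Galois extension of CM fields and $r|_{G_H}$ is irreducible and automorphic, then $r$ is automorphic \cite[Lemma 2.2.2]{BLGGT}, \cite[Proposition 6.5.13]{ACC}.\hfill(R2)
\item A crystalline ordinary representation is potentially diagonalizable \cite[Lemma 1.4.3]{BLGGT}.\hfill(R3)
\item If $\pi$ has weight $0$ and is a twist of the Steinberg representation at all places above $l$, then $\pi$ is $\iota$-ordinary. The same conclusion holds if $\pi$ is polarized and unramified above $l$, and $r_{l,\iota}(\pi)$ is ordinary \cite[\S5]{Ger}.\hfill(R4)
\item If $v\nmid l$ and the monodromy operator of $r_{l,\iota}(\pi)$ at $v$ has rank $n-1$, then $\pi_v$ is a twist of the Steinberg representation. Indeed, by \cite{Var} the monodromy operator of $\pi_v$ dominates that of $r_{l,\iota}(\pi)$.\hfill(R5)
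\end{itemize}

Finally, let $E$ be the elliptic curve $X_0(11)$, which has no complex multiplication. For a prime $l'$ put $r_E=\Sym^{n-1}H^1(E_{\Qbar},\Z_{l'})$.

\begin{lemma}\label{seed}
Let $l'>n$ be a prime of good ordinary reduction for $E$, and let $H$ be any CM field. Then $r_E|_{G_H}$ has determinant $\eps^{-n(n-1)/2}$. It is polarized by a pairing which is perfect over $\Z_{l'}$, and split if $n$ is even. With this polarization it is ordinarily automorphic.
\end{lemma}

\begin{proof}
The determinant is clear. The Weil pairing induces a perfect pairing $(\ ,\ )$ on $r_E$, of parity $(-1)^{n-1}$ and multiplier $\eps^{1-n}$. The pairing $\langle x,y\rangle=(x,r_E(c)y)$ is symmetric and gives the polarization. For even $n$, the $+1$-eigenspace of $c$ is isotropic of rank $n/2$.

By Dieulefait \cite{Die}, the newform attached to $E$ has a base change to the totally real field $H^+$. By Newton and Thorne \cite{NT}, the $(n-1)$st symmetric power of this Hilbert modular form is automorphic and cuspidal. Its base change to $H$ \cite{AC} is still cuspidal, since $r_E$ is irreducible on every open subgroup. It is $\iota$-ordinary by (R4).
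\end{proof}

\section{Proof of the main theorems}\label{sec-proof}

The two theorems are proved together. We refer to the situation of Theorem \ref{thm1} as case {\bf X}, and to that of Theorem \ref{thm2} as case {\bf Y}.

A quantity is \emph{bounded} if it is bounded in terms of $(n,m,k,S)$. A choice is \emph{bounded} if it is made from a finite list depending only on $(n,m,k,S)$. Bounded choices will come from the following remark. Suppose that $M_1,M_2,\dots$ are pairwise linearly disjoint Galois extensions of $\Q$, and that $L/\Q$ is Galois of degree at most $B$. The nontrivial intersections $L\cap M_i$ are distinct subfields of $L$. Hence
\begin{equation}\label{eq-pigeon}
\text{fewer than $2^B$ of the $M_i$ fail to be linearly disjoint from $L$.}
\end{equation}

\begin{proof}[Proof of Theorems \ref{thm1} and \ref{thm2}]
Let $L$ be the Galois closure of $\overline F^{\ker\bar r}(\zeta_l)$ over $\Q$. Its degree is bounded, and its ramified primes divide $\Delta$.

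\smallskip\emph{Step A:} Let $k_1$ be the field generated by all $n$th roots of elements of $k$, and let $k_2$ be obtained from $k_1$ in the same way. We make a bounded choice of an integer $N$ such that:
\begin{itemize}
\item $N>100n+100$, and $N$ is prime to $2ln$;\hfill(A1)
\item $k_2\subset\F_l(\zeta_N)$, and no power of $l$ is $-1$ modulo $N$;\hfill(A2)
\item $\Q(\zeta_N)$ is linearly disjoint from $L$.\hfill(A3)
\end{itemize}
To do so, let $j$ be a large multiple of $2[k_2:\F_l]$. By Zsigmondy's theorem there are primes modulo which $l$ has order $j$ and $2j$, and their product satisfies (A1) and (A2). (Compare \cite[\S2]{Qian}.) Varying $j$, we fix an infinite sequence of pairwise coprime such integers, and apply \eqref{eq-pigeon}. Let $\lambda$ be the prime given by a fixed embedding $\Q(\zeta_N)\ra\Qbar_l$.

Next we make a bounded choice of a prime $l'\neq l$ such that:
\begin{itemize}
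\item $l'\equiv1\bmod N$, and $E$ has good ordinary reduction at $l'$;\hfill(A4)
\item $\Q(E[l'])$ has Galois group $\GL_2(\F_{l'})$, and is linearly disjoint from $L(\zeta_N)$.\hfill(A5)
\end{itemize}
The supersingular primes have density zero, so infinitely many primes satisfy (A4). By Serre's open image theorem \cite{Ser}, the fields $\Q(E[l'])$ for large $l'$ have group $\GL_2(\F_{l'})$ and are pairwise linearly disjoint. So \eqref{eq-pigeon} applies again. Fix a prime $\lambda'|l'$ of $\Q(\zeta_N)$. Both $\lambda$ and $\lambda'$ are good, and $l'>N>2n+5$.

\smallskip\emph{Step B:} We apply Proposition \ref{curve} with $H=F(\zeta_N)$, $(\lambda_1,\lambda_2)=(\lambda,\lambda')$, $\bar\rho_1=\bar r|_{G_H}$ and $\bar\rho_2=\bar r_E|_{G_H}$. The hypotheses on $\bar\rho_2$ hold by Lemma \ref{seed}. We check those on $\bar\rho_1$.
\begin{enumerate}
\item \emph{The determinant.} The characters $\det\bar r$ and $\bar\eps$ take values in $k^\times$, which consists of $n$th powers in $k(\lambda)$ by (A2).
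\item \emph{The polarization, in case {\bf X}.} Since $\bar r$ is absolutely irreducible, the pairing on $r$ can be scaled to be perfect on a stable lattice. So $\bar r$ is polarized with multiplier $\bar\mu$. On $G_F$ we have $\bar\mu^n=\det\bar r\det\bar r^c$, so $\bar\mu$ takes values in $k_1$. The pairing spans the space of solutions of a system of linear equations over $k_1$, so it can be defined over $k_1$. If $n$ is even, every element of $k_1$ is a square in $k_2$, and the pairing is split over $k(\lambda)$.
\end{enumerate}
We obtain $W$, $\Gamma$, $\rho$ and $C$. The triple $(W,\Gamma,t)$ is a bounded choice.

Put $S'=S\cup\{l,l'\}$. Define $\Omega_l$ by $|t|_l>1$ and $\Omega_{l'}$ by $|t|_{l'}<1$, and let $\Omega_p=\Qbar_p$ for the other $p\in S'$. The rational number $t_0=l'/l$ lies in every $\Omega_p$. The fibre of $C$ above $t_0$ has a point over a field of degree at most $B=mN\#\Gamma$ over $\Q$. We make a bounded choice of a totally real solvable Galois extension $M/\Q$ such that:
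\begin{itemize}
\item for $p\in S'$, each completion of $M$ above $p$ contains all extensions of $\Q_p$ of degree at most $B$;\hfill(B1)
\item $M$ is linearly disjoint from $L(\zeta_N,E[l'])$.\hfill(B2)
\end{itemize}
This is possible by \eqref{eq-pigeon}, since \cite[Lemma 4.1.2]{CHT} provides an infinite sequence of pairwise linearly disjoint totally real solvable fields satisfying (B1). The field $M$ will be removed by descent at the end; this way of obtaining split primes is taken from \cite{Sno}.

\smallskip\emph{Step C:} Let $L_1=L(\zeta_N,E[l'])M$. It has bounded degree, and the product of its ramified primes is at most a bounded multiple of $\Delta$. We apply Proposition \ref{mb}, with the set $S'$, to the base change of $C$ to $H^*M$. The field cut out by $\rho|_{G_{H^*M}}$ lies in $L_1$. Conditions (1) and (2) hold by Proposition \ref{curve}, and condition (3) holds by (B1).

The data $(W,\Gamma,t,h,S',\Omega_p)$ come from a finite list depending only on $(n,m,k,S)$. We may therefore take a single $d\geq5$ and a single $A$ for all of them. By \eqref{eq-pigeon}, only a bounded number of the fields $K$ obtained meet $L_1$ nontrivially; we discard these and increase $A$. For every $X\geq\Delta^A$ we are left with at least $X^{1/A}$ pairwise linearly disjoint totally real fields $K$ satisfying conclusions (a) and (b) of the theorem. Their construction has used only $\bar r$ and, in case {\bf X}, $\bar\mu$.

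Fix one such $K$, and put $H'=HMK$. There is a point $t\in T(H^*MK)$, and there are characters $\bar\chi_1,\bar\chi_2$ of $G_{H'}$, such that:
\begin{itemize}
\item the Galois fields $L$, $\Q(\zeta_N)$, $\Q(E[l'])$, $M$ and $K$ are jointly linearly disjoint over $\Q$;\hfill(C1)
\item $v(t)<0$ for all $v|l$, and $v(t)>0$ for all $v|l'$;\hfill(C2)
\item $\cV[\lambda]_t\cong\bar r|_{G_{H'}}\otimes\bar\chi_1$ and $\cV[\lambda']_t\cong\bar r_E|_{G_{H'}}\otimes\bar\chi_2$, and in case {\bf X} the multipliers correspond as in Proposition \ref{curve}(2).\hfill(C3)
\end{itemize}
It remains to prove conclusion (c).

\smallskip\emph{Step D:} We show that $\cV_{\lambda',t}$ is automorphic over $H'$, using Theorem \ref{liftX} in case {\bf X} and Theorem \ref{liftY} in case {\bf Y}. The hypotheses hold for the following reasons.
\begin{enumerate}
\item \emph{Local conditions.} The representation is unramified almost everywhere. Above $l'$ it is regular, crystalline and ordinary, by (C2) and parts (1) and (4) of Proposition \ref{dwork}. By (R3) it is potentially diagonalizable.
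\item \emph{Polarization, in case {\bf X}.} Here $t$ lies in $(H')^+$, so $\cV_{\lambda',t}$ is polarized with multiplier $\eps^{2-N}$, by the first part of the proof of Proposition \ref{curve}.
\item \emph{Residual image.} By (A5) and (C1), $G_{H'}$ surjects onto $\GL_2(\F_{l'})$, and $G_{H'(\zeta_{l'})}$ onto $\SL_2(\F_{l'})$. So $\zeta_{l'}\notin H'$, and by (C3) the image of $G_{H'(\zeta_{l'})}$ on $\cV[\lambda']_t$ is absolutely irreducible and enormous. An element mapping to a scalar $a\in\GL_2(\F_{l'})$ with $a^2\neq1$ lies outside $G_{H'(\zeta_{l'})}$, and acts on $\cV[\lambda']_t$ as a scalar.
\item \emph{Decomposed genericity, in case {\bf Y}.} Let $a$ generate $\F_{l'}^\times$. By (C1), infinitely many primes $p$ split completely in $L(\zeta_N)MK$ and have Frobenius class $\mathrm{diag}(a,a^{-1})$ on $E[l']$. Choose one above which $\bar\chi_2$ is unramified. Then $p\equiv1\bmod l'$, while the ratios of Frobenius eigenvalues are the $a^{2j}$ with $0<|j|<n$, none of which is $1$.
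\item \emph{Residual automorphy.} By Lemma \ref{seed} and (R1), the twist of $r_E|_{G_{H'}}$ by the Teichm\"uller lift of $\bar\chi_2$ is ordinarily automorphic. By (C3) its reduction is $\cV[\lambda']_t$, with the correct multiplier in case {\bf X}.
\end{enumerate}

\smallskip\emph{Step E:} We deduce that $\bar r|_{G_{H'}}$ is ordinarily automorphic. By Step D, $\cV_{\lambda',t}\cong r_{l',\iota'}(\pi)$ for some $\pi$ and $\iota'$; in case {\bf X}, $\pi$ is polarized, with multiplier $\eps^{2-N}$. Choose $\iota:\Qbar_l\cong\C$ inducing the same embedding of $\Q(\zeta_N)$ as $\iota'$. By Proposition \ref{dwork}(1), $r_{l,\iota}(\pi)$ is the semisimplification of $\cV_{\lambda,t}$.

By (C2), Proposition \ref{dwork}(5) and (R5), $\pi_v$ is a twist of the Steinberg representation for each $v|l$. The Hodge--Tate numbers at an embedding $\tau$ have the form $w_\tau,w_\tau+1,\dots,w_\tau+n-1$. The determinant is an algebraic character, so $w_\tau+w_{\tau c}$ is independent of $\tau$. As $H'$ is CM, there is thus an algebraic character with Hodge--Tate numbers $w_\tau$, and $\pi$ is a twist of a representation of weight $0$. By (R4) and (R1), $\pi$ is $\iota$-ordinary.

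Twisting by the Teichm\"uller lift of $\bar\chi_1^{-1}$ and using (C3), we find that $\bar r|_{G_{H'}}$ is ordinarily automorphic, with multiplier $\bar\mu$ in case {\bf X}.

\smallskip\emph{Step F:} We apply the same lifting theorem to $r|_{G_{H'}}$.
\begin{enumerate}
\item \emph{Local conditions and polarization.} These are inherited from $r$.
\item \emph{Residual image.} By (C1), the pair $(\bar r,\bar\eps)$ has the same image on $G_{H'}$ as on $G_F$. So the conditions on the image, and on $\zeta_l$, persist.
\item \emph{Decomposed genericity, in case {\bf Y}.} Start from a prime which witnesses this property over $F$. By (C1) there is a prime with the same Frobenius class in $L$ which splits completely in $\Q(\zeta_N)MK$. It witnesses the property over $H'$.
\item \emph{Residual automorphy.} This is Step E.
\end{enumerate}
So $r|_{G_{H'}}$ is automorphic, and it is irreducible. The field $H'$ is the compositum of $FK$ with $\Q(\zeta_N)M$, and hence is a solvable Galois CM extension of $FK$. By (R2), $r|_{G_{FK}}$ is automorphic.
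\end{proof}

\begin{remark}
In case {\bf Y}, Steps A--E use only that $l$ is odd and that $\bar r$ is defined over $k$. So for odd $l$, \emph{every} semisimple $\bar r:G_F\ra\GL_n(k)$ becomes ordinarily automorphic over a Galois CM extension of $F$ which is linearly disjoint from $\overline F^{\ker\bar r}$, has degree bounded in terms of $(n,m,k)$, and has discriminant at most $\Delta^{O_{n,m,k}(1)}$.
\end{remark}

\appendix
\section{Some counting}\label{app}

We deduce Corollary \ref{cor} from Theorem \ref{thm1}, taking $S=\emptyset$. Implied constants depend only on $(n,m,k)$. We use two known estimates. First, for $Y\geq2$ there are at most $Y^{O(1)}$ number fields of bounded degree and discriminant at most $Y$ \cite{Schm}. Second, let $F'$ be a number field of bounded degree. By \cite[Theorem A.1]{BTZ}, there are at most $(D_{F'}Y)^{O(1)}$ unitary cuspidal representations of $\GL_n(\A_{F'})$ with analytic conductor at most $Y$ and with central character trivial on the diagonal positive reals.

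\begin{proof}[Proof of Corollary \ref{cor}]
For each pair $(F,r)$ we have $\Delta\leq lQ^2$. Theorem \ref{thm1} gives a field $F'=FK$ of bounded degree, with $D_{F'}\leq Q^{O(1)}$, over which $r$ is irreducible and equal to some $r_{l,\iota}(\pi)$. By \cite{Clo} we may use one fixed $\iota$ throughout. There are at most $Q^{O(1)}$ possibilities for the pair $F\subset F'$.

The conductor ideal of $r|_{G_{F'}}$ divides the extension to $F'$ of that of $r$. By local-global compatibility at all finite places \cite{Car1,Car2}, $\pi$ therefore has conductor at most $Q^{O(1)}$. Its archimedean parameters are determined by the Hodge--Tate numbers, and are $O(Q)$. So $\pi=\pi_0\otimes|\det|^{w/2}$, where $w$ is an integer of size $O(Q)$ and $\pi_0$ is normalized as above, with analytic conductor at most $Q^{O(1)}$. There are thus at most $Q^{O(1)}$ possibilities for $\pi$. Finally, $\pi$ determines $r$ up to a character of $\Gal(F'/F)\cong\mathfrak S_d$, of which there are two. This proves the first assertion.

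For $g\in\Gal(F'/F)$, let $F_g$ be the fixed field of $g$. It is CM, and by (R2) we have $r|_{G_{F_g}}\cong r_{l,\iota}(\pi_g)$ for some $\pi_g$. By \cite[Th\'eor\`eme 3.13]{Clo}, the conjugates of $\pi_g$ under $\mathrm{Aut}(\C)$ are regular algebraic and cuspidal, with the same conductor and with permuted weights. The count just made shows that there are at most $Q^{O(1)}$ of them. So the field of rationality $\Q(\pi_g)$ has degree at most $Q^{O(1)}$.

Now let $v\nmid l$ be a place where $r$ is unramified, let $\sigma\in G_F$ be a Frobenius element at $v$, and let $g$ be its image in $\Gal(F'/F)$. Then $\sigma$ is also a Frobenius element at a place of $F_g$. Hence $\iota(\mathrm{tr}\,r(\sigma))$ is a Hecke eigenvalue of $\pi_g$, and lies in $\Q(\pi_g)$. All these traces thus lie in a compositum of $d!$ fields of degree at most $Q^{O(1)}$, which proves the second assertion.
\end{proof}

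\end{document}
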